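\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ka}{\mathfrak{K}_1}
\newcommand{\Kb}{\mathfrak{K}_2}
\newcommand{\Kt}{\tilde{\mathfrak{K}}_1}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\rr}{\mathtt{r}}

\title[The vanishing relaxation time limit: a short proof]
{A short proof of the vanishing relaxation time limit for multi-term
nonlocal Jordan--Moore--Gibson--Thompson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
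Jordan--Moore--Gibson--Thompson equations with two memory kernels model
nonlinear sound waves in media with thermal relaxation and anomalous
diffusion. Kaltenbacher and Nikoli\'c showed that, for small data, they are
well posed uniformly in the relaxation time, and that their solutions
converge weakly as this time vanishes. We give a shorter proof, which rests
on two scalar inequalities and one contraction argument. It also yields
uniqueness in a case where the original argument gives only existence. In
one case with a quadratic gradient term, the regularity originally asserted
is false. There we give a counterexample and prove the result, for the same
kernels and data, in a larger solution space.
\end{abstract}

\maketitle

\section{Introduction}

The Jordan--Moore--Gibson--Thompson (JMGT) equation \cite{Jordan} describes
sound of finite amplitude in a medium whose heat flux relaxes over a short
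time $\tau>0$. Fractional flux laws lead to nonlocal versions of it
\cite{KN22}. Kaltenbacher and Nikoli\'c \cite{KN} collect these models in
the equation
\begin{equation}\label{eq:main}
\tau^a\Ka*u_{ttt}+\mathfrak a\,u_{tt}-c^2\mathfrak b\,\Delta u
-\tau^ac^2\Ka*\Delta u_t-\delta\Kb*\Delta u_{tt}+\mathcal N=0,
\end{equation}
where $*$ is convolution in time over $(0,t)$. The nonlinearity is of
Westervelt--Blackstock or Kuznetsov--Blackstock type:
\begin{align}
\mathfrak a&=1+2k_1u,&\mathfrak b&=1-2k_2u,&\mathcal N&=2k_3u_t^2,
\tag{WB}\label{WB}\\
\mathfrak a&=1+2k_1u_t,&\mathfrak b&=1-2k_2u_t,&
\mathcal N&=2k_3\nabla u\cdot\nabla u_t.\tag{KB}\label{KB}
\end{align}
The main result of \cite{KN} says that the Dirichlet problem for
\eqref{eq:main} with small data is well posed uniformly in $\tau$, and that
its solutions converge weakly, as $\tau\searrow0$, to the solution for
$\tau=0$. It is spread over seven theorems, according to the kernels and the
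nonlinearity; see Table~\ref{tab}.

The proof in \cite{KN} freezes $\mathfrak a$ and $\mathfrak b$ and treats the
resulting variable-coefficient problems by Galerkin approximation and a
compactness lemma for Caputo derivatives. In most cases the difference of
two iterates then lacks a time derivative. This is handled by further energy
estimates in weaker norms, or by a Schauder-type theorem. Uniqueness for the
limiting equation requires another argument.

Here we move the whole nonlinearity to the right-hand side. The linear
problem then has constant coefficients and splits into scalar Volterra
equations. The key point is to choose the space of sources so that no
derivative is lost. For example, with the first set of kernel assumptions
and \eqref{WB}, we take the \emph{sum}
\[
L^2(0,T;H_0^1(\Omega))+W^{1,1}(0,T;L^2(\Omega)).
\]
The term $uu_{tt}$ lies in the first summand, and $u\Delta u$ and $u_t^2$ lie
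in the second. The fixed-point map is thus a contraction in the full
solution norm. This includes $\tau=0$, so the same step gives uniqueness of
the limit. All that depends on the setting is one scalar inequality and a
few Sobolev product estimates.

One part of the result cannot be proved in its original form. With
\eqref{KB} and $k_3\ne0$, Theorems~3.3 and 3.4 of \cite{KN} assert a
regularity that is incompatible with the boundary condition
(Proposition~\ref{prop:no}). For this case we keep the hypotheses and enlarge
the solution space (Theorem~\ref{thm:grad}). All other cases are proved at
full strength, in the original spaces.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Kernels&Nonlinearity&Theorems in \cite{KN}&This work\\ \hline\hline
first set&(WB)&3.1, 3.2&Theorem~\ref{thm:A}\\
first set&(KB), $k_3=0$&3.3, 3.4&Theorem~\ref{thm:A}\\
first set&(KB), $k_3\neq0$&3.3, 3.4&
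Theorem~\ref{thm:grad} (corrected space)\\
second set, Case I&(WB), (KB)&4.1, 4.3&Theorem~\ref{thm:B}\\
second set, Case II&(WB), $k_1=0$&4.2, 4.3&
Theorem~\ref{thm:B} (with uniqueness)\\ \hline
\end{tabular}
\medskip
\caption{Uniform well-posedness and weak limits. Numbers refer to the arXiv
version of \cite{KN}.}\label{tab}
\end{table}

The closest earlier work is \cite{KN} itself, which builds on \cite{KN19}.
From it we take the multipliers, the use of the resolvent kernel, the
integration by parts for $W^{1,1}$ sources, and the identification of the
limit by compactness and uniqueness. The case $\Kb=1$ is studied in
\cite{Nikolic} and linear equations in \cite{Meliani}; see \cite{Survey} for
a recent survey. Treating the whole nonlinearity as a source is known for
local models. It appears in \cite{BCL}, where strong convergence is proved
for the third-order equation of Westervelt type, and in the maximal
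regularity approach to the Kuznetsov equation \cite{MW}. The quadratic
contraction argument is the one familiar from the Navier--Stokes equations
\cite{LR}, and mode-by-mode estimates are standard for linear fractional
equations \cite{SY}.

Section~\ref{sec:setting} reduces the result to a linear and a bilinear
bound. Sections~\ref{sec:A} and \ref{sec:B} prove these bounds under the two
sets of kernel assumptions. Section~\ref{sec:grad} contains the
counterexample and the corrected statement.

\section{Setting and general strategy}\label{sec:setting}

\subsection{Notation}
Let $\Omega\subset\mathbb R^d$, $d\le3$, be a smooth bounded domain. Fix
$T,\bar\tau,a,c,\delta>0$ and $k_1,k_2,k_3\in\mathbb R$. Throughout,
\[
\tau\in[0,\bar\tau],\qquad \eps=\tau^a.
\]
Constants hidden in $\lesssim$ may depend on the fixed quantities and the
kernels, but not on $\tau$, on $t\in[0,T]$, or on the eigenvalue $\lambda$
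below. We write $L^q(H)$ for $L^q(0,T;H)$, and likewise for the
Sobolev--Slobodeckij spaces $W^{s,q}$.

Let $A=-\Delta$ with Dirichlet conditions, with eigenvalues
$0<\lambda_1\le\lambda_2\le\dots$ and orthonormal eigenfunctions $\phi_j$.
Put $v^{(j)}=(v,\phi_j)_{L^2}$, and let $V^\theta$ be the Hilbert scale with
norms $\|v\|_{V^\theta}^2=\sum_j\lambda_j^\theta|v^{(j)}|^2$. Thus
$V^1=H_0^1$, while $V^2=H^2\cap H_0^1$ and
$V^3=\{v\in H^3:v=\Delta v=0\text{ on }\partial\Omega\}$ are the spaces
$H^2_\diamondsuit$ and $H^3_\diamondsuit$ of \cite{KN}. Minkowski's
inequality, applied to functions, derivatives and difference quotients, gives
\begin{equation}\label{eq:mink}
\sum_j\lambda_j^\theta\|f^{(j)}\|_E^2\lesssim\|f\|_{E(V^\theta)}^2,
\qquad
\|u\|_{W^{s,q}(V^\theta)}^2\lesssim
\sum_j\lambda_j^\theta\|u^{(j)}\|_{W^{s,q}}^2
\end{equation}
for $E\in\{L^2,W^{1,1}\}$ and $2\le q\le\infty$. Initial data
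$\bu=(u_0,u_1,u_2)$ are measured by
\[
|\bu|_{\theta,\tau}^2=\|u_0\|_{V^{\theta+1}}^2+\|u_1\|_{V^{\theta+1}}^2
+\eps\|u_2\|_{V^\theta}^2 .
\]
All our solution spaces embed into
\[
\X_*=H^1(V^2)\cap H^2(L^2)\hookrightarrow C([0,T];V^2)\cap C^1([0,T];V^1).
\]

\subsection{Standing assumptions on the kernels}
We assume $\Ka,\Kb\in\{\delta_0\}\cup L^1(0,T)$ and
\begin{gather}
\Ka*\Kt=1\quad\text{for some }\Kt\in L^1(0,T),\tag{K1}\label{K1}\\
\int_0^t(\Ka*w')\,w\ge-C|w(0)|^2,\qquad w\in C^\infty([0,T]),\ t\le T.
\tag{K2}\label{K2}
\end{gather}
When only data with $u_2=0$ are considered, \eqref{K2} is required only for
$w(0)=0$. These conditions follow from $(\mathcal A_1)$, $(\mathcal A_2)$ in
\cite{KN} and, for $u_2=0$, from $(\mathcal H_1)$, $(\mathcal H_2)$ there.

\subsection{The problem and the statements to be proved}
Consider the linear problem
\begin{equation}\label{eq:lin}
\begin{gathered}
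\eps\Ka*u_{ttt}+u_{tt}+A\bigl(c^2u+\eps c^2\Ka*u_t+\delta\Kb*u_{tt}\bigr)=f,\\
(u,u_t,u_{tt})|_{t=0}=\bu,
\end{gathered}
\end{equation}
with $f\in L^2(L^2)$. As usual, $\Ka*u_{ttt}$ is the derivative of
$\Ka*(u_{tt}-u_2)$, a function that must vanish at $t=0$. Thus a solution is
a function $u\in\X_*$ with $(u,u_t)|_{t=0}=(u_0,u_1)$ and
\begin{equation}\label{eq:int}
\begin{gathered}
\eps\Ka*(u_{tt}-u_2)=1*\mu,\\
\mu:=f-u_{tt}-A\bigl(c^2u+\eps c^2\Ka*u_t+\delta\Kb*u_{tt}\bigr)
\in L^2(V^{-2}).
\end{gathered}
\end{equation}
By \eqref{K1}, the first line is equivalent to $\eps(u_{tt}-u_2)=\Kt*\mu$. If
$\tau>0$ and $\Kt\in L^2$, as in $(\mathcal A_1)$, then $u_{tt}$ is therefore
continuous in $V^{-2}$, with $u_{tt}(0)=u_2$. If $\tau=0$, then
\eqref{eq:int} is the second-order equation $\mu=0$, and $u_2$ plays no role.

Equation \eqref{eq:main} is \eqref{eq:lin} with $f=B(u,u)$, where
$B=B_1+B_2$ and
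\begin{align*}
B_1(u,v)&=-2k_1uv_{tt},&B_2(u,v)&=-2k_2c^2u\Delta v-2k_3u_tv_t
&&\text{for \eqref{WB}},\\
B_1(u,v)&=-2k_1u_tv_{tt},&
B_2(u,v)&=-2k_2c^2u_t\Delta v-2k_3\nabla u\cdot\nabla v_t
&&\text{for \eqref{KB}}.
\end{align*}
For \eqref{WB} and $u,v\in\X_*$, every term of $B_2(u,v)$ and of its time
derivative has one factor in $L^2(V^2)\hookrightarrow L^2(L^\infty)$ and one
in $L^2(L^2)$. Hence
\begin{equation}\label{eq:B2}
\|B_2(u,v)\|_{W^{1,1}(L^2)}\lesssim\|u\|_{\X_*}\|v\|_{\X_*}
\qquad\text{for \eqref{WB}}.
\end{equation}

Given a solution space $\X$ and $n\in\{1,2\}$, the two statements to be
proved are the following.

\begin{itemize}
\item[(U)] \emph{Uniform well-posedness.} There are $r,R>0$, independent of
$\tau\in[0,\bar\tau]$, such that for $|\bu|_{n,\tau}\le r$ equation
\eqref{eq:main} has exactly one solution with data $\bu$ and $\|u\|_\X\le R$.
It satisfies $\|u\|_\X\lesssim|\bu|_{n,\tau}$.
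\item[(L)] \emph{Weak singular limit.} Let $|\bu^\tau|_{n,\tau}\le r$ and
$(u_0^\tau,u_1^\tau)\rightharpoonup(u_0,u_1)$ in $L^2\times L^2$ as
$\tau\searrow0$. Then the solutions $u^\tau$ converge weakly-$*$ in $\X$ to
the solution for $\tau=0$ with data $(u_0,u_1)$.
\end{itemize}

Convergence of the data is clearly necessary in (L); it is implicit in
\cite{KN}. It always holds along a subsequence, and the proof below applies
to subsequences as well. Remark~\ref{rem:unique} extends uniqueness from the
ball to all of $\X$.

\subsection{Auxiliary results}
A function $u\in\X_*$ solves \eqref{eq:lin} if and only if each coefficient
$y=u^{(j)}$ solves
\begin{equation}\label{eq:ode}
\begin{gathered}
\mu+y''+\lambda\bigl(c^2y+\eps c^2\Ka*y'+\delta\Kb*y''\bigr)=f,\\
1*\mu=\eps\Ka*(y''-y_2),\qquad (y,y')(0)=(y_0,y_1),
\end{gathered}
\end{equation}
with $\lambda=\lambda_j$, $y_i=u_i^{(j)}$, and $f^{(j)}$ in place of $f$.

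\begin{lemma}\label{lem:ode}
For $\lambda>0$ and $f\in L^2(0,T)$, problem \eqref{eq:ode} has a unique
solution $y\in H^2(0,T)$, and the same holds on every interval $(0,t)$,
$t\le T$. Moreover,
\begin{equation}\label{eq:mu}
\int_0^t\mu\,y''\ge-C\eps y_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=y''$ and
\begin{equation}\label{eq:K}
\K=c^2\,1*1+\eps c^2\,1*\Ka+\delta\Kb .
\end{equation}
Then $\mu=f_0-w-\lambda\K*w$, with $f_0\in L^2$ determined by $f,y_0,y_1$. We
must solve $\eps(w-y_2)=\Kt*\mu$ if $\eps>0$, and $\mu=0$ if $\eps=0$. Both
equations have the form $\beta w+\ell*w=f_1$ with $\beta>0$, $\ell\in L^1$
and $f_1\in L^2$. Since $\|e^{-\gamma t}\ell\|_{L^1}<\beta$ for large
$\gamma$, a Neumann series gives a unique solution $w\in L^2$.

Inequality \eqref{eq:mu} is trivial for $\eps=0$. For $\eps>0$ and
$\nu\in C_c^\infty(0,T)$, the smooth function $w_\nu=y_2+\Kt*\nu$ satisfies
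$w_\nu(0)=y_2$ and $\Ka*w_\nu'=\nu$. Apply \eqref{K2} to it and let
$\nu\to\mu/\eps$ in $L^2$.
\end{proof}

In particular, \eqref{eq:lin} has at most one solution. We denote it by
$S_\tau(\bu,f)$; it is linear in $(\bu,f)$. It exists whenever the series
formed from the scalar solutions converges in $\X_*$.

\begin{lemma}\label{lem:main}
Let $\X\hookrightarrow\X_*$ be a finite intersection of spaces $W^{s,q}(H)$
with $2\le q\le\infty$ and $H\hookrightarrow L^2(\Omega)$ a separable Hilbert
space. Let $\Y\hookrightarrow L^2(L^2)$ be a normed space. Suppose that
$S_\tau(\bu,f)$ exists for $|\bu|_{n,\tau}<\infty$ and $f\in\Y$, and that
\begin{equation}\label{eq:two}
\|S_\tau(\bu,f)\|_\X\le M\bigl(|\bu|_{n,\tau}+\|f\|_\Y\bigr),\qquad
\|B(u,v)\|_\Y\le M\|u\|_\X\|v\|_\X,
\end{equation}
with $M$ independent of $\tau\in[0,\bar\tau]$. Then \textup{(U)} and
\textup{(L)} hold. The same is true if all data are restricted to $u_2=0$.
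\end{lemma}

\begin{proof}
Put $R=1/(4M^2)$ and $r=R/(2M)$. On the ball $\|u\|_\X\le R$, the map
$u\mapsto S_\tau(\bu,B(u,u))$ is bounded by $Mr+M^2R^2<R$ and has Lipschitz
constant at most $2M^2R=\frac12$. Its fixed points are exactly the solutions
in the ball, and the unique fixed point satisfies
$\|u\|_\X\le M|\bu|_{n,\tau}+\frac14\|u\|_\X$. This proves (U).

For (L), take any sequence $\tau\searrow0$. Along a subsequence, $u^\tau$
converges weakly-$*$ in $\X$ and weakly in $\X_*$ to some $u$ with
$\|u\|_\X\le R$. Its initial values are $(u_0,u_1)$, and they satisfy the
smallness condition for $\tau=0$ by lower semicontinuity. The functions
$u^\tau$, $u_t^\tau$, $\nabla u^\tau$ are bounded in
$H^1(\Omega\times(0,T))$, so they converge strongly in $L^2(L^2)$ by
Rellich's theorem. Every term of $B(u^\tau,u^\tau)$ is one of these times a
factor that converges weakly in $L^2(L^2)$. Thus
$B(u^\tau,u^\tau)\to B(u,u)$ as distributions and, being bounded in $\Y$,
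weakly in $L^2(L^2)$. The terms of \eqref{eq:int} that carry the factor
$\eps$ tend to zero, because $u^\tau$ is bounded in $\X_*$ and
$\eps\|u_2^\tau\|_{V^n}\le\sqrt\eps\,r$. The other terms are linear and pass
to the weak limit in $L^2(V^{-2})$. Hence $u$ is the solution for $\tau=0$
given by (U). As it is unique, the whole family converges.
\end{proof}

\section{Testing with $u_{tt}$}\label{sec:A}

\noindent\emph{First set of assumptions on the kernels.}
Assume that there are $\underline c,\overline C>0$ such that
\begin{equation}\tag{A}\label{A}
\int_0^t\bigl(\eps c^2\Ka*v+\delta\Kb*v'\bigr)v'
\ge\underline c\,|v(t)|^2-\overline C\,|v(0)|^2
\end{equation}
for all $v\in H^1(0,T)$, $t\le T$ and $\tau\in[0,\bar\tau]$. This is implied
by $(\mathcal A_3)$ in \cite{KN}, which has $\|v\|_{L^\infty(0,t)}$ in place
of $|v(t)|$. It holds, for instance, for the kernels $\Ka=\delta_0$, $\Kb=1$
of the JMGT equation, where the integral equals
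$\frac{\eps c^2}2(v(t)^2-v(0)^2)+\frac\delta2(v(t)-v(0))^2$.

\subsection{Well-posedness of the linear problem}
For $\theta\ge1$ let
\[
\X_\theta=W^{1,\infty}(V^{\theta+1})\cap H^2(V^\theta),\qquad
\Y_\theta=L^2(V^\theta)+W^{1,1}(V^{\theta-1}),
\]
where the sum is normed by the infimum over all decompositions. The spaces
$\X_1$ and $\X_2$ are $\X^{\mathrm{WB}}$ and $\X^{\mathrm{KB}}$ of \cite{KN}.

\begin{proposition}\label{prop:A}
Assume \eqref{A}. For $\theta\ge1$, $|\bu|_{\theta,\tau}<\infty$ and
$f\in\Y_\theta$, the solution of \eqref{eq:lin} exists and
\[
\|S_\tau(\bu,f)\|_{\X_\theta}\lesssim|\bu|_{\theta,\tau}+\|f\|_{\Y_\theta}.
\]
\end{proposition}

\begin{proof}
Consider \eqref{eq:ode} with $f=g+h$, where $g\in L^2$ and $h\in W^{1,1}$.
Multiply by $y''$, use \eqref{eq:mu} and \eqref{A} with $v=y'$, and integrate
$(h-c^2\lambda y)y''$ by parts:
\begin{align*}
\int_0^t|y''|^2+\underline c\lambda|y'(t)|^2
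\le{}&C\eps y_2^2+\overline C\lambda y_1^2+\int_0^tg\,y''\\
&+\bigl[(h-c^2\lambda y)y'\bigr]_0^t-\int_0^t(h'-c^2\lambda y')y' .
\end{align*}
Put $D=\lambda(y_0^2+y_1^2)+\eps y_2^2+\|g\|_{L^2}^2$. By Young's inequality
and $|y(t)|^2\lesssim y_0^2+\int_0^t|y'|^2$,
\[
\int_0^t|y''|^2+\lambda|y'(t)|^2\lesssim
D+\|h\|_{W^{1,1}}\|y'\|_{L^\infty}+\lambda\int_0^t|y'|^2 .
\]
Gronwall's inequality removes the last term. Taking the supremum over $t$ and
using Young's inequality again, we obtain
\begin{equation}\label{eq:scalarA}
\|y''\|_{L^2}^2+\lambda\|y\|_{W^{1,\infty}}^2
\lesssim D+\lambda^{-1}\|h\|_{W^{1,1}}^2 .
\end{equation}
Set $\lambda=\lambda_j$, multiply by $\lambda_j^\theta$ and sum over $j$. By
\eqref{eq:mink}, the series for $u$ converges in $\X_\theta$ and satisfies
the stated bound.
\end{proof}

\subsection{Uniform well-posedness and the weak singular limit}

\begin{theorem}\label{thm:A}
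Assume \eqref{K1}, \eqref{K2} and \eqref{A}. Then \textup{(U)} and
\textup{(L)} hold with $\X=\X_n$ in each of the following cases:
\begin{enumerate}
\item[(a)] nonlinearity \eqref{WB}, and $n=1$;
\item[(b)] nonlinearity \eqref{KB} with $k_3=0$, and $n=2$.
\end{enumerate}
Moreover, $\tau^a\Ka*u_{ttt}\in L^2(V^{n-2})$, and the convergence in
\textup{(L)} is strong in $C^1([0,T];V^n)$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:main} with $\Y=\Y_n$. The linear bound is
Proposition~\ref{prop:A}. Since $d\le3$, multiplication is bounded from
$H^2\times V^i$ to $V^i$ for $i=1,2$. Hence $B_1$ is bounded from
$\X_n\times\X_n$ to $L^2(V^n)$ in both cases. Also $B_2$ is bounded into
$W^{1,1}(V^{n-1})$. In case (a) this is \eqref{eq:B2}, and in case (b) it
follows from $u_t\in H^1(V^2)$ and $\Delta v\in H^1(V^1)$. This proves (U)
and (L).

The regularity of $\mu=\tau^a\Ka*u_{ttt}$ is read off from \eqref{eq:int}.
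Finally, bounded sets of $\X_\theta$ are precompact in
$C^1([0,T];V^\kappa)$ for $\kappa<\theta+1$, by the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Testing with $\Ka*u_{tt}$ and $u_{tt}$}\label{sec:B}

\noindent\emph{Second set of assumptions on the kernels.}
As in \cite[Section 4]{KN}, we now take $u_2=0$. For all $w\in L^2(0,T)$ and
$t\le T$ we assume
\begin{equation}\tag{B1}\label{B1}
\int_0^t(\Ka*w)w\ge0,\qquad\int_0^t(\Kb*w)w\ge0,\qquad
\int_0^t(\Ka*w)(\Kb*w)\ge0 .
\end{equation}
Given $w$, define $P,N\ge0$ by
\[
P(t)^2=\sup_{t'\le t}\int_0^{t'}(\Ka*w)w,\qquad
N(t)^2=\sup_{t'\le t}\int_0^{t'}(\Ka*w)(\Kb*w).
\]
We assume that, for some $\sigma\in[0,2]$, $s\in[1,2]$ and
$\rho,\rr\in[2,\infty]$,
\begin{equation}\tag{B2}\label{B2}
\|1*1*w\|_{W^{\sigma,\rho}}\lesssim P(T),\qquad
\|1*1*w\|_{W^{s,\rr}}\lesssim N(T),
\end{equation}
and that one of the following holds:
\begin{equation}\tag{B3}\label{B3}
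\text{Case I: }\ \|\Ka*w\|_{L^2}\lesssim N(T);\qquad
\text{Case II: }\ \|1*\Ka*w\|_{L^\infty}\lesssim N(T).
\end{equation}

\subsection{Comparison with the original assumptions}
Conditions $(\mathcal H_3)$--$(\mathcal H_5)$ of \cite{KN} bound the three
integrals in \eqref{B1} from below by the nonnegative energies $\Psi$, $0$
and $\Phi$. The norm equivalences $(\mathcal H_3\,\Psi)$ and
$(\mathcal H_5\,\Phi)$, applied to $(1*1*w)\phi_1$, give \eqref{B2}. The two
cases of \eqref{B3} are contained in $(\mathcal H_5\,\mathrm I)$ and
$(\mathcal H_5\,\mathrm{II})$.

The restriction $s\ge1$ is automatic there. Indeed,
$(\mathcal H_5\,\mathrm{II})$ bounds $\|1*w\|_{L^1}^2$ by a multiple of
$\sup\Phi$, and so does $(\mathcal H_5\,\mathrm I)$, because
$1*w=\Kt*(\Ka*w)$. Then $(\mathcal H_5\,\Phi)$ gives
$\|y'\|_{L^1}\lesssim\|y\|_{W^{s,\rr}}$ for $y=1-\cos\omega t$, and letting
$\omega\to\infty$ forces $s\ge1$. We will not need the largeness of
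$\overline C_3$ or condition $(\mathcal H_5\,\mathrm{II}\,\Ka)$ of \cite{KN}.

\subsection{Well-posedness of the linear problem}
Let $E=L^2$ in Case I and $E=W^{1,1}$ in Case II. Set
\begin{equation}\label{eq:XB}
\X=W^{s,\rr}(V^2)\cap W^{\sigma,\rho}(V^1)\cap H^2(L^2),\qquad\Y=E(L^2).
\end{equation}
This $\X$ is the solution space of \cite[Section 4]{KN}. It embeds into
$\X_*$ because $s\ge1$ and $\rr\ge2$.

\begin{proposition}\label{prop:B}
Assume \eqref{B1}--\eqref{B3}. For $u_0,u_1\in V^2$, $u_2=0$ and $f\in\Y$,
the solution of \eqref{eq:lin} exists and
\[
\|S_\tau(\bu,f)\|_\X\lesssim|\bu|_{1,\tau}+\|f\|_\Y .
\]
\end{proposition}

\begin{proof}
Let $y$ solve \eqref{eq:ode} with $y_2=0$ and $\lambda\ge\lambda_1$. Put
\[
w=y'',\quad z=\Ka*w,\quad I(t)=\|1*w\|_{L^1(0,t)},\quad
b=|y_0|+|y_1|+\lambda^{-1}\|f\|_E .
\]
Apply \eqref{B2} and \eqref{B3} to $w$ delayed by $T-t$ and extended by zero.
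In both cases this gives
\begin{equation}\label{eq:N}
\|1*w\|_{L^2(0,t)}+\|1*z\|_{L^\infty(0,t)}\lesssim N(t),
\end{equation}
and in Case I also $\|z\|_{L^2(0,t)}\lesssim N(t)$. Integrating by parts, we
infer
\begin{equation}\label{eq:dual}
\Bigl|\int_0^th\,z\Bigr|\lesssim
\bigl(|h(0)|+\|h'\|_{L^1(0,t)}\bigr)N(t),\qquad h\in W^{1,1}.
\end{equation}
In particular, $|\int_0^tfz|\lesssim\|f\|_EN(t)$ in both cases.

\emph{Testing with $z$.} We have $1*\mu=\eps z$ and
$\Ka*y'=y_1(1*\Ka)+1*z$. Since
$\int_0^t(1*v)v=\frac12(1*v)(t)^2$ for every $v$, the terms $\int_0^t\mu z$
and $\int_0^t(1*z)z$ are nonnegative. Multiplying \eqref{eq:ode} by $z$ and
using \eqref{eq:dual} therefore yields
\begin{align*}
\int_0^twz+\delta\lambda\int_0^t(\Kb*w)z
&\le\int_0^t\Bigl(f-c^2\lambda\bigl(y+\eps y_1(1*\Ka)\bigr)\Bigr)z\\
&\lesssim\lambda\bigl(b+I(t)\bigr)N(t).
\end{align*}
Both terms on the left are nonnegative, and the last expression is
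nondecreasing in $t$. Hence
\begin{equation}\label{eq:PN}
P(t)^2+\lambda N(t)^2\lesssim\lambda\bigl(b+I(t)\bigr)N(t).
\end{equation}
Thus $N\lesssim b+I$, and by \eqref{eq:N},
\[
I(t)^2=2\int_0^t|1*w|\,I\lesssim\bigl(b+I(t)\bigr)\|I\|_{L^2(0,t)} .
\]
So $I(t)^2\lesssim b^2+\int_0^tI^2$, and Gronwall's inequality gives
$I(T)\lesssim b$. Now \eqref{eq:PN} shows that $N(T)\lesssim b$ and
$P(T)^2\lesssim\lambda b^2$. By \eqref{eq:N}, also $\|y\|_{H^1}\lesssim b$.

\emph{Testing with $w$.} By \eqref{eq:mu} and \eqref{B1},
\[
\|w\|_{L^2}\le\|f-c^2\lambda(y+\eps\Ka*y')\|_{L^2}\lesssim\lambda b .
\]
Since $y=y_0+ty_1+1*1*w$, these bounds and \eqref{B2} give
\[
\lambda^2\|y\|_{W^{s,\rr}}^2+\lambda\|y\|_{W^{\sigma,\rho}}^2
+\|y''\|_{L^2}^2\lesssim\lambda^2(y_0^2+y_1^2)+\|f\|_E^2 .
\]
Sum over $\lambda=\lambda_j$ and use \eqref{eq:mink}.
\end{proof}

\subsection{Uniform well-posedness and the weak singular limit}

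\begin{theorem}\label{thm:B}
Assume \eqref{K1}, \eqref{K2} and \eqref{B1}--\eqref{B3}. Then \textup{(U)}
and \textup{(L)} hold for data with $u_2=0$, with $n=1$ and $\X$ as in
\eqref{eq:XB}, in each of the following cases:
\begin{enumerate}
\item[(a)] Case I and nonlinearity \eqref{WB};
\item[(b)] Case I and nonlinearity \eqref{KB}, provided
$\X\hookrightarrow W^{1,\infty}(L^\infty)$;
\item[(c)] Case II and nonlinearity \eqref{WB} with $k_1=0$.
\end{enumerate}
\end{theorem}

The embedding in (b) is among the hypotheses of \cite[Theorem 4.1]{KN}.

\begin{proof}
By Lemma~\ref{lem:main} and Proposition~\ref{prop:B}, it suffices to show
that $B:\X\times\X\to E(L^2)$ is bounded. In case (c) this is \eqref{eq:B2}.
In case (a) we use \eqref{eq:B2} for $B_2$, and $u\in L^\infty(L^\infty)$ for
$B_1$. In case (b), $u_t\in L^\infty(L^\infty)$ takes care of $u_tv_{tt}$ and
$u_t\Delta v$. For the gradient term we use $\nabla u\in L^\infty(L^4)$ and
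$\nabla v_t\in L^2(L^4)$.
\end{proof}

\begin{remark}[Uniqueness without a bound on the solution]\label{rem:unique}
In Theorems~\ref{thm:A} and \ref{thm:B}, and in Theorem~\ref{thm:grad} below,
the solution $u$ from (U) is the only one in all of $\X$. To see this, let
$v\in\X$ be a solution with the same data. Put $F=B(v,v)-B(u,u)$ and
\[
\chi(t)=\inf\{\|f\|_\Y:\ f=F\text{ on }(0,t)\}.
\]
If $f$ is admissible in this infimum, then $e=S_\tau(0,f)$ equals $v-u$ on
$(0,t)$ by Lemma~\ref{lem:ode}. So $B(u,e)+B(e,u)+B(e,e)$ is admissible too,
and \eqref{eq:two} gives $\chi\le\frac12\chi+M^3\chi^2$. Thus either
$\chi(t)\ge1/(2M^3)$, or $\chi(t)=0$ and $u=v$ on $[0,t]$.

Let $[0,t_0]$ be the maximal interval on which $u=v$, and suppose $t_0<T$.
For $t>t_0$, extend $F|_{(0,t)}$ by even reflection at $t$, and by zero
beyond $2t-t_0$. The norm of $\Y$ is built from $L^1$, $L^2$ and $W^{1,1}$
norms in time. Only the $B_2$ part of $F$ is measured in $W^{1,1}$, and this
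part vanishes at $t_0$ because $(u,u_t)=(v,v_t)$ there. Hence the extension
tends to zero in $\Y$ as $t\searrow t_0$. Then $\chi(t)=0$ for some $t>t_0$,
a contradiction.
\end{remark}

\section{The gradient nonlinearity under the first set of assumptions}
\label{sec:grad}

It remains to treat \eqref{KB} with $k_3\ne0$ under assumption \eqref{A}. The
difficulty is that $\nabla u\cdot\nabla u_t$ need not vanish on
$\partial\Omega$. We use two standard facts. First,
$V^\kappa\hookrightarrow H^\kappa$ for $\kappa\ge0$, and by \cite{Fujiwara},
with equivalent norms,
\[
V^\kappa=H^\kappa\quad(0\le\kappa<\tfrac12),\qquad
V^\kappa=\{v\in H^\kappa:v|_{\partial\Omega}=0\}
\quad(\tfrac12<\kappa<\tfrac32).
\]
Second, for $d\le3$, multiplication is bounded \cite{BH} as a map
\begin{equation}\label{eq:prod}
H^{\kappa_1}\times H^{\kappa_2}\to H^\kappa\qquad\text{if }\
0\le\kappa\le\min\{\kappa_1,\kappa_2\},\quad
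\kappa_1+\kappa_2-\kappa>\tfrac32 .
\end{equation}

\subsection{A boundary obstruction}

\begin{proposition}\label{prop:no}
Consider \eqref{KB} with $k_3\ne0$, and let $u_0=u_1=\eta\phi_1$, $u_2=0$,
where $\eta\ne0$ is arbitrarily small. For any kernels and any $\tau\ge0$,
equation \eqref{eq:main} has no solution in $\X_\theta$ with
$\theta>\frac32$. In particular, it has none in $\X^{\mathrm{KB}}=\X_2$.
\end{proposition}

\begin{proof}
Let $u\in\X_\theta$ be a solution; we may assume $\theta\le2$. In
\eqref{eq:int}, write $1*\Kb*Au_{tt}=\Kb*A(u_t-u_1)$. By \eqref{eq:prod},
every term other than
\[
1*(2k_3\nabla u\cdot\nabla u_t)=k_3\bigl(|\nabla u|^2-|\nabla u_0|^2\bigr)
\]
then lies in $L^2(V^{\theta-1})$, and so has zero trace. Hence $|\nabla u|^2$
is constant in time on $\partial\Omega$. Since
$\nabla u|_{\partial\Omega}\in C^1([0,T];L^2(\partial\Omega))$, we may
differentiate at $t=0$ and obtain $\eta^2|\nabla\phi_1|^2=0$ on
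$\partial\Omega$. This contradicts
$\int_{\partial\Omega}\partial_\nu\phi_1=-\lambda_1\int_\Omega\phi_1\ne0$.
\end{proof}

The step that fails in \cite[Section 3.4]{KN} is the estimate of the boundary
integral of $f\,\partial_\nu\Delta u_t$ by means of $\|\Delta u_t\|_{H^1}$.

\begin{remark}
Dropping the condition $\Delta u|_{\partial\Omega}=0$ from $\X_2$ does not
help. Let $\Ka=\delta_0$ and $\Kb=1$, and let
$u\in W^{1,\infty}(H^3)\cap H^2(V^2)$ be a solution with the data above. Then
$\Delta u\in C^1([0,T];H^{3/4})$, and its trace $\gamma$ satisfies
$\gamma(0)=\gamma'(0)=0$. The trace of \eqref{eq:int} reads
\[
c^2\,1*\gamma+(\eps c^2+\delta)\gamma
=k_3\bigl(|\nabla u|^2-|\nabla u_0|^2\bigr),
\]
and differentiating at $t=0$ gives the same contradiction.
\end{remark}

\subsection{Uniform well-posedness and the weak singular limit}
Below the threshold $\theta=\frac32$, the result holds for the kernels and
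data of \cite[Theorems 3.3 and 3.4]{KN}.

\begin{theorem}\label{thm:grad}
Assume \eqref{K1}, \eqref{K2} and \eqref{A}, and let $1<\theta<\frac32$. For
\eqref{KB} with arbitrary $k_1,k_2,k_3$, statements \textup{(U)} and
\textup{(L)} hold with $n=2$ and
\[
\X=\X_\theta\cap L^2(H^{\theta+3/2}).
\]
The convergence in \textup{(L)} is strong in $C^1([0,T];V^2)$.
\end{theorem}

\begin{proof}
We verify \eqref{eq:two} for
\[
\Y=L^2(V^\theta)+\bigl(W^{1,1}(H^{\theta-1})\cap L^1(H^{\theta-1/2})\bigr).
\]
The second summand carries no boundary condition, yet
$\Y\hookrightarrow\Y_\theta$ because $H^{\theta-1}=V^{\theta-1}$.

\emph{The bilinear bound.} By \eqref{eq:prod}, $B_1$ is bounded into
$L^2(V^\theta)$. The terms of $B_2(u,v)$ and of its time derivative are
listed below. Each is a product of factors in $L^2(H^{\kappa_1})$ and
$L^2(H^{\kappa_2})$, and so is bounded in $L^1(H^\kappa)$ by \eqref{eq:prod}
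and $\theta>1$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cccc}
&u_t\Delta v&\nabla u\cdot\nabla v_t&u_{tt}\Delta v&u_t\Delta v_t
&\nabla u_t\cdot\nabla v_t&\nabla u\cdot\nabla v_{tt}\\ \hline
\kappa_1&\theta+1&\theta&\theta&\theta+1&\theta&\theta+\frac12\\
\kappa_2&\theta-\frac12&\theta&\theta-\frac12&\theta-1&\theta&\theta-1\\
\kappa&\theta-\frac12&\theta-\frac12&\theta-1&\theta-1&\theta-1&\theta-1
\end{array}
\]

\emph{The linear bound.} Proposition~\ref{prop:A} bounds $S_\tau(\bu,0)$ in
$\X_2\hookrightarrow\X$, and it bounds $u=S_\tau(0,f)$ in $\X_\theta$. By
elliptic regularity, it remains to bound $Au$ in $L^2(H^{\theta-1/2})$.

First let $y$ solve \eqref{eq:ode} with zero data and source $1$. With $\K$
from \eqref{eq:K}, this means
\[
\eps\Ka*y''+y'+\K*(\lambda y')=1*1 .
\]
By \eqref{eq:scalarA} with $g=0$ and $h=1$, we have
$\|\lambda y'\|_{L^\infty}\lesssim1$ and
$\|y''\|_{L^2}\lesssim\lambda^{-1/2}$. A weak-$*$ limit point $m$ of
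$\lambda y'$ as $\lambda\to\infty$ therefore satisfies
\[
\K*m=1*1,\qquad\|m\|_{L^\infty}\lesssim1 .
\]
Now write $f=g+h$ according to the two summands of $\Y$. The equation for $u$
is $\eps\Ka*u_{tt}+u_t+\K*Au_t=1*f$. Convolving it with $m$ gives
\[
W:=1*(Au-m*h)=m*\bigl(1*g-u_t-\eps\Ka*u_{tt}\bigr).
\]
The second expression bounds $W$ in $L^2(V^\theta)$. The first bounds it in
$H^2(V^{\theta-1})$, since $W_{tt}=Au_t-m\,h(0)-m*h_t$. Apply the scalar
inequality $\|v'\|_{L^2}^2\lesssim\|v\|_{L^2}\|v\|_{H^2}$ to each coefficient
of $W$. The Cauchy--Schwarz inequality then gives
\[
\|W_t\|_{L^2(V^{\theta-1/2})}^2\lesssim
\|W\|_{L^2(V^\theta)}\|W\|_{H^2(V^{\theta-1})}.
\]
Also $\|m*h\|_{L^\infty(H^{\theta-1/2})}\lesssim\|h\|_{L^1(H^{\theta-1/2})}$.
Since $Au=W_t+m*h$, we conclude that
$\|Au\|_{L^2(H^{\theta-1/2})}\lesssim\|f\|_\Y$.

Lemma~\ref{lem:main} now gives (U) and (L). Strong convergence follows as in
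Theorem~\ref{thm:A}, because $2<\theta+1$.
\end{proof}

\end{document}
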